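\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Polarization in spheres]{Polarization in spheres and \\ the sharp Hardy--Littlewood--Sobolev inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, elementary proof of the sharp diagonal HLS inequality, with its cases of equality, in the whole parameter range. It rests on comparing a function pointwise with its inversion in a sphere. Neither the existence of an optimizer nor the inequality with a non-sharp constant is needed in advance.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

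\section{Introduction and main result}

Let $0<\lambda<N$ and $p=2N/(2N-\lambda)$. In its diagonal case the Hardy--Littlewood--Sobolev inequality states that
\begin{equation}\label{eq:hls}
\Big|\, I_\lambda[f,g] \,\Big| \leq \mathcal H_{N,\lambda}\, \|f\|_p \|g\|_p \,,
\end{equation}
where
$$
I_\lambda[f,g] := \iint_{\R^N\times\R^N} \frac{\overline{f(x)}\ g(y)}{|x-y|^\lambda}\,dx\,dy \,.
$$
Lieb \cite{Li} determined the best constant and showed that, up to translations, dilations and constant factors, the only optimizer is
$$
h(x) := \left(1+|x|^2\right)^{-(2N-\lambda)/2} = \left(1+|x|^2\right)^{-N/p} \,.
$$

Several proofs of this theorem are known. Lieb's proof and the proof by competing symmetries of Carlen and Loss \cite{CaLo} (see also \cite[Ch.~4]{LiLo}) depend on the Riesz rearrangement inequality and its strict form. Frank and Lieb gave two further proofs, both of which take the existence of an optimizer as an input. The first \cite{FrLi1} combines reflection positivity in spheres with an extension of a lemma of Li and Zhu \cite{LZh}. It is limited to $\lambda\geq N-2$ and needs a unique continuation theorem at $\lambda=N-2$. The second \cite{FrLi2} covers all $\lambda$ and uses Brouwer's fixed point theorem, the second variation and the Funk--Hecke formula. Hang and Wang \cite{HaWa} showed how subcritical approximation can replace the existence and fixed point theorems in computing the constant, while the second variation and the spectral analysis remain. For $\lambda=N-2$ there is also a proof by fast diffusion \cite{CaCaLo}.

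The proof below needs none of these tools. It takes place in $\R^N$, and its most advanced ingredients are the Banach--Alaoglu theorem and Lebesgue's differentiation theorem. It is closest to \cite{FrLi1}, from which we take the plan of showing that a maximizer $f$ is invariant under inversion in every sphere that cuts $\int f^p\,dx$ in half. We make three changes. First, we replace reflection positivity by polarization, which merely puts the values of a function and of its inversion in order. This requires only a pointwise inequality between two kernels, valid for every $\lambda$. Second, polarization can be made to respect the bound $f\leq h$. We may therefore maximize under this bound, which rules out concentration and makes existence immediate. Third, an antipodal symmetry identifies the relevant spheres explicitly, and this reduces the Li--Zhu lemma to a few lines with no continuity assumption.

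The statement is as follows. It contains \cite[Thm.~1.1]{FrLi1}, which is the case $\lambda\geq N-2$.

\begin{theorem}[HLS inequality]\label{main}
Let $N\geq 1$, $0<\lambda<N$ and $p=2N/(2N-\lambda)$. Then \eqref{eq:hls} holds for all $f,g\in L^p(\R^N)$ with
\begin{equation}\label{eq:const}
\mathcal H_{N,\lambda} := \pi^{\lambda/2}\, \frac{\Gamma((N-\lambda)/2)}{\Gamma(N-\lambda/2)} \left(\frac{\Gamma(N)}{\Gamma(N/2)}\right)^{1-\lambda/N} .
\end{equation}
For $f,g\not\equiv 0$ there is equality precisely when
$$
f(x)=\alpha\left(\beta+|x-x_0|^2\right)^{-(2N-\lambda)/2}
\quad\text{and}\quad
g(x)=\alpha'\left(\beta+|x-x_0|^2\right)^{-(2N-\lambda)/2}
$$
with $\alpha,\alpha'\in\C\setminus\{0\}$, $\beta>0$ and $x_0\in\R^N$.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection*{Outline of the proof of Theorem \ref{main}}

We write $I_\lambda[f]:=I_\lambda[f,f]$, and relations between $L^p$ functions are meant almost everywhere. A \emph{mirror} $S$ is a sphere $\{|x-a|=r\}$ with $r>0$ or a hyperplane $\{x\cdot e=t\}$ with $|e|=1$. In these two cases we set, respectively,
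\begin{align*}
\Theta_S(x) &:= a+\frac{r^2(x-a)}{|x-a|^2}\,, & j(x) &:= \frac{r^2}{|x-a|^2}\,, & \ell(x) &:= \frac{r^2-|x-a|^2}{r}\,, \\
\Theta_S(x) &:= x-2(x\cdot e-t)e\,, & j(x) &:= 1\,, & \ell(x) &:= 2(x\cdot e-t)\,.
\end{align*}
The \emph{sides} of $S$ are the sets $\{\ell>0\}$ and $\{\ell<0\}$. Disregarding the center of the sphere, $\Theta_S$ is an involution which exchanges the sides, and its Jacobian has absolute value $j^N$. It acts on functions by
$$
(\Theta_S f)(x) := j(x)^{N/p} f(\Theta_S(x)) \,,
$$
and this action is again an involution, because $j\circ\Theta_S=1/j$.

Let $0\leq f\in L^p(\R^N)$. We say that $S$ \emph{bisects} $f$ if $f^p$ has the same integral over both sides of $S$. The \emph{polarization} of $f$ towards a side $D$ of $S$ is
$$
f^D :=
\begin{cases}
\max\{f,\Theta_S f\} & \text{in}\ D\,,\\
\min\{f,\Theta_S f\} & \text{in}\ \R^N\setminus D\,.
\end{cases}
$$
The proof has three ingredients. The first says that a function can be improved unless it is symmetric in each mirror that bisects it.

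\begin{theorem}[Polarization in planes and spheres]\label{polar}
Let $0\leq f\in L^p(\R^N)$ with $I_\lambda[f]<\infty$, and let $D$ be either side of a mirror $S$. Then
$$
\|f^D\|_p=\|f\|_p
\qquad\text{and}\qquad
I_\lambda[f^D]\geq I_\lambda[f] \,.
$$
If $S$ bisects $f$, then the inequality is strict unless $f=\Theta_S f$.
\end{theorem}

Polarization is a classical device, going back to Wolontis \cite{Wo} and, for double integrals, to Baernstein and Taylor \cite{BaTa}; see \cite{Du} for its role in conformal geometry. Moroz and Van Schaftingen \cite{MoVS} used its equality case, for hyperplanes and the kernel $|x-y|^{-\lambda}$, to prove radial symmetry of ground states. The kernel inequality behind Theorem \ref{polar} also underlies the methods of moving planes and moving spheres for integral equations \cite{ChLiOu,L}.

The second ingredient identifies the functions which cannot be improved.

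\begin{theorem}[Characterization of inversion invariant functions]\label{lizhu}
Let $0\leq f\in L^p(\R^N)$ satisfy $f=\Theta_S f$ for every mirror $S$ that bisects $f$. Then
$$
f(x)=\alpha\left(\beta+|x-x_0|^2\right)^{-N/p}
$$
with $\alpha\geq 0$, $\beta>0$ and $x_0\in\R^N$.
\end{theorem}

Statements of this kind are due to Li and Zhu \cite{LZh} and Li \cite{L} under regularity assumptions, and to Frank and Lieb \cite{FrLi1} for measures. A short direct proof is given in Section \ref{sec:lizhu}.

The third ingredient consists of two computations with the function $h$.

\begin{lemma}[The barrier]\label{barrier}
Every mirror has a side $D$ such that $0\leq f\leq h$ implies $0\leq f^D\leq h$. Moreover,
\begin{equation}\label{eq:pot}
\int_{\R^N} \frac{h(y)}{|a-y|^\lambda}\,dy = \|h\|_1\, h(a)^{p-1}
\qquad\text{for all}\ a\in\R^N \,.
\end{equation}
\end{lemma}

Domination by a multiple of $h$ was already used by Carlen and Loss to control their iteration (see \cite[Sec.~4.6]{LiLo}), and the idea of optimizing over a compact class that is stable under polarization comes from \cite{BaTa}.

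Here is the deduction of the main theorem from these three statements.

\begin{proof}[Proof of Theorem \ref{main}]
We abbreviate $\mathcal H:=\mathcal H_{N,\lambda}$ and put
$$
\mathcal E[f] := I_\lambda[f]-\mathcal H\,\|f\|_p^2 \,,
\qquad
\mathcal K := \{ f\in L^p(\R^N):\ 0\leq f\leq h \} \,.
$$

\emph{Step 1. The functions named in the theorem give equality.} For $s>N/2$,
$$
\int_{\R^N} \frac{dx}{(1+|x|^2)^{s}}
= \frac1{\Gamma(s)}\int_0^\infty t^{s-1}e^{-t}\int_{\R^N} e^{-t|x|^2}\,dx\,dt
= \pi^{N/2}\,\frac{\Gamma(s-N/2)}{\Gamma(s)} \,.
$$
Taking $s=N-\lambda/2$ and $s=N$, and noting that $(p-2)/p=\lambda/N-1$, we see that \eqref{eq:const} reads
\begin{equation}\label{eq:consth}
\mathcal H=\|h\|_1\,\|h\|_p^{p-2} \,.
\end{equation}
Thus \eqref{eq:pot} gives $I_\lambda[h]=\|h\|_1\|h\|_p^p=\mathcal H\,\|h\|_p^2<\infty$. The claim follows, since the two sides of \eqref{eq:hls} change by the same factor under multiplication by constants and under a common translation or dilation of $f$ and $g$.

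\emph{Step 2. $\mathcal E$ attains its maximum on $\mathcal K$.} Let $f_n=\phi_n h$, with $0\leq\phi_n\leq 1$, be a maximizing sequence. Along a subsequence $\phi_n$ converges weak-$*$ in $L^\infty(\R^N)$ to some $\phi$ with $0\leq\phi\leq1$. Then $f_n$ converges weakly in $L^p$ to $f:=\phi h\in\mathcal K$, so $\|f\|_p\leq\liminf\|f_n\|_p$. Moreover,
$$
\iint \phi_n(x)\phi_n(y)\,\Phi(x,y)\,dx\,dy \to \iint \phi(x)\phi(y)\,\Phi(x,y)\,dx\,dy
$$
for every $\Phi\in L^1(\R^{2N})$. Indeed, this is clear for finite sums of products $\Phi_1(x)\Phi_2(y)$ of $L^1$ functions, such sums are dense, and $|\phi_n|\leq 1$. By Step 1 we may take $\Phi(x,y)=h(x)h(y)|x-y|^{-\lambda}$. Hence $I_\lambda[f_n]\to I_\lambda[f]$, and $f$ is a maximizer.

\emph{Step 3. The inequality.} Let $S$ be a mirror that bisects this maximizer $f$, and let $D$ be the side given by Lemma \ref{barrier}. Then $f^D$ lies in $\mathcal K$ and has the same norm as $f$, so $I_\lambda[f^D]\leq I_\lambda[f]$ by maximality. Theorem \ref{polar} forces $f=\Theta_S f$. Theorem \ref{lizhu} and Step 1 now give $\mathcal E[f]=0$, and therefore $\mathcal E\leq 0$ on all of $\mathcal K$.

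For any $0\leq g\in L^p(\R^N)$ we have $n^{-1}\min\{g,nh\}\in\mathcal K$, so $\mathcal E[\min\{g,nh\}]\leq 0$ by homogeneity. As $n\to\infty$, monotone convergence yields
\begin{equation}\label{eq:quad}
I_\lambda[g]\leq\mathcal H\,\|g\|_p^2
\qquad\text{for all}\ 0\leq g\in L^p(\R^N) \,.
\end{equation}
To pass to two functions we use the standard formula
$$
|x-y|^{-\lambda} = c\int_{\R^N} |x-z|^{-(N+\lambda)/2}\,|y-z|^{-(N+\lambda)/2}\,dz \,,
\qquad c>0\,.
$$
(The integral converges for $x\neq y$, depends only on $|x-y|$ and is homogeneous of degree $-\lambda$.) Together with the Schwarz inequality in $z$ it gives, for all $f,g\in L^p(\R^N)$,
\begin{equation}\label{eq:chain}
\big|I_\lambda[f,g]\big| \leq I_\lambda[|f|,|g|] \leq I_\lambda[|f|]^{1/2}\, I_\lambda[|g|]^{1/2} \leq \mathcal H\,\|f\|_p\|g\|_p \,.
\end{equation}

\emph{Step 4. The cases of equality.} Suppose that $f,g\not\equiv0$ give equality throughout \eqref{eq:chain}. Then $|g|$ gives equality in \eqref{eq:quad}, so no polarization can increase $I_\lambda[|g|]$. By Theorems \ref{polar} and \ref{lizhu} we may assume, after the operations of Step 1, that $|g|=h$. In view of \eqref{eq:pot} and \eqref{eq:consth}, the equation $I_\lambda[|f|,h]=\mathcal H\,\|f\|_p\|h\|_p$ becomes
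$$
\int_{\R^N} |f|\,h^{p-1}\,dx = \|f\|_p\,\|h\|_p^{p-1} \,.
$$
This is equality in H\"older's inequality, so $|f|$ is a positive multiple of $h$. Finally, equality in the first step of \eqref{eq:chain} means that $\overline{f(x)}g(y)$ has the same argument for almost all $(x,y)$. By Fubini's theorem each of $f$ and $g$ has constant argument, and so both are multiples of $h$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Polarization in planes and spheres}\label{sec:polar}

This section contains the proofs of Theorem \ref{polar} and Lemma \ref{barrier}. Both follow from the distance formulas in Subsection \ref{sec:dist}. We fix a mirror $S$ and write $\Theta=\Theta_S$.

\subsection{Two distance formulas}\label{sec:dist}

Whenever the left sides are defined,
\begin{align}
|\Theta(x)-\Theta(y)|^2 &= j(x)\,j(y)\,|x-y|^2 \,, \label{eq:dist1}\\
|x-\Theta(y)|^2 &= j(y)\left(|x-y|^2+\ell(x)\ell(y)\right) . \label{eq:dist2}
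\end{align}
To check this we may assume that $S=\{x_N=0\}$ or $S=\{|x|=r\}$. For the hyperplane, \eqref{eq:dist1} is obvious and \eqref{eq:dist2} says that $(x_N+y_N)^2=(x_N-y_N)^2+4x_Ny_N$. For the sphere, expanding the squares shows that both sides of \eqref{eq:dist1} equal $r^4|x|^{-2}|y|^{-2}(|x|^2-2x\cdot y+|y|^2)$, and that both sides of \eqref{eq:dist2} equal $j(y)\,(r^2-2x\cdot y+r^{-2}|x|^2|y|^2)$.

\subsection{Proof of Theorem \ref{polar}}

Let $F:=\Theta f$. The substitution $x\mapsto\Theta(x)$ gives
\begin{equation}\label{eq:mass}
\int_{\R^N\setminus D} f^p\,dx=\int_D F^p\,dx \,,
\qquad\text{and so}\qquad
\|f\|_p^p=\int_D \left(f^p+F^p\right)dx \,.
\end{equation}
Next, for $x,y\in D$ put
$$
k(x,y):=|x-y|^{-\lambda} \,,
\qquad
\tilde k(x,y):=\left(|x-y|^2+\ell(x)\ell(y)\right)^{-\lambda/2} .
$$
Since $\ell(x)\ell(y)>0$ on $D\times D$, we have $k>\tilde k$ there. We split $I_\lambda[f]$ into four parts according to the sides on which $x$ and $y$ lie, and we move each variable into $D$ by the same substitution. Using $f(\Theta(x))\,j(x)^N=F(x)\,j(x)^{\lambda/2}$ together with \eqref{eq:dist1} and \eqref{eq:dist2}, we find that all factors $j$ cancel and
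\begin{align}
I_\lambda[f]
&= \iint_{D\times D} \Big( k\,\big(f(x)f(y)+F(x)F(y)\big) + \tilde k\,\big(f(x)F(y)+F(x)f(y)\big)\Big)\,dx\,dy \notag\\
&= \frac12\iint_{D\times D} \Big( (k+\tilde k)\,v(x)v(y) + (k-\tilde k)\,u(x)u(y) \Big)\,dx\,dy \,, \label{eq:repr}
\end{align}
where $v:=f+F$ and $u:=f-F$.

In $D$ we have $f^D=\max\{f,F\}$ and $\Theta (f^D)=\min\{f,F\}$. Passing from $f$ to $f^D$ therefore leaves $f^p+F^p$ and $v$ unchanged in $D$, and it replaces $u$ by $|u|$. Hence $\|f^D\|_p=\|f\|_p$ by \eqref{eq:mass}, and \eqref{eq:repr} gives
\begin{equation}\label{eq:gain}
I_\lambda[f^D] = I_\lambda[f] + 2\iint_{D\times D} (k-\tilde k)\,u_+(x)\,u_-(y)\,dx\,dy \ \geq\ I_\lambda[f] \,,
\end{equation}
where $u_\pm:=\max\{\pm u,0\}$. (The three integrals in this identity have non-negative integrands, so we need not know that $I_\lambda[f^D]$ is finite.)

If $I_\lambda[f^D]=I_\lambda[f]<\infty$, then $u_+$ or $u_-$ vanishes in $D$, that is, either $f\leq F$ throughout $D$ or $f\geq F$ throughout $D$. If in addition $S$ bisects $f$, then $\int_D f^p\,dx=\int_D F^p\,dx$ by \eqref{eq:mass}, and so $f=F$ in $D$. Applying $\Theta$ gives $F=f$ on the other side as well. \qed

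\begin{remark}
In \cite{FrLi1} the function $f$ is compared with the two symmetric functions which agree with it on one side of $S$. By \eqref{eq:repr} the average gain is then $\iint_{D\times D}\tilde k\,u(x)u(y)\,dx\,dy$. That argument therefore needs $\tilde k$ to be positive semi-definite, which is the source of the condition $\lambda\geq N-2$. In \eqref{eq:gain} only the pointwise bound $\tilde k<k$ matters.
\end{remark}

\subsection{Proof of Lemma \ref{barrier}}

By definition $1/j(y)=1-\ell(y)/r$, where $1/r:=0$ for a hyperplane. Formula \eqref{eq:dist2} with $x=0$ reads $|\Theta(y)|^2/j(y)=|y|^2+\ell(0)\ell(y)$. Adding these two equations we obtain
\begin{equation}\label{eq:thetah}
(\Theta h)(y) = \left(\frac{1+|\Theta(y)|^2}{j(y)}\right)^{-N/p} = \left(1+|y|^2+\kappa\,\ell(y)\right)^{-N/p} ,
\end{equation}
with the constant $\kappa:=\ell(0)-1/r$. Choose a side $D$ on which $\kappa\,\ell\geq 0$, so that $\Theta h\leq h$ in $D$. If $0\leq f\leq h$, then $f^D\leq\max\{h,\Theta h\}=h$ in $D$, and $f^D\leq f\leq h$ outside $D$. This is the first assertion.

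For the second, let $S$ be the sphere with center $a$ and radius $r=(1+|a|^2)^{1/2}$. Then $\kappa=0$, so $h=\Theta h$ by \eqref{eq:thetah}. Since $|a-y|^{-\lambda}=r^{-\lambda}j(y)^{\lambda/2}$ and $N/p+\lambda/2=N$,
$$
\int_{\R^N}\frac{h(y)}{|a-y|^\lambda}\,dy
= r^{-\lambda}\int_{\R^N} h(\Theta(y))\,j(y)^N\,dy
= r^{-\lambda}\,\|h\|_1 \,.
$$
This is \eqref{eq:pot}, because $r^{-\lambda}=h(a)^{p-1}$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The Li--Zhu lemma}\label{sec:lizhu}

It remains to prove Theorem \ref{lizhu}. We may suppose that $f\not\equiv0$. By hypothesis and a change of variables, the finite measure $d\mu:=f^p\,dx$ is invariant under the map $\Theta_S$ whenever $S$ bisects $f$.

Both the hypothesis and the conclusion are unaffected by translations and dilations. The functions $t\mapsto\mu(\{x_i<t\})$ are continuous, so after a translation the $N$ coordinate hyperplanes bisect $f$. Likewise, after a dilation the unit sphere bisects $f$ as well.

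\emph{Step 1. For every $a\in\R^N$ the sphere $S_a:=\{x:\ |x-a|^2=1+|a|^2\}$ bisects $f$.}

The measure $\mu$ is invariant under the composition of the $N$ coordinate reflections and the inversion in the unit sphere, which is the map
$$
A(x) := -x/|x|^2 \,.
$$
The sides of $S_a$ are the sets where $q(x):=|x|^2-2a\cdot x-1$ is positive and negative, respectively. Since $q(A(x))=-q(x)/|x|^2$ for $x\neq 0$, the map $A$ exchanges the two sides (up to the origin). They therefore have the same measure.

\emph{Step 2. The function $(1+|a|^2)^N f(a)^p$ is constant almost everywhere.}

By Step 1, $\mu$ is invariant under the inversion in $S_a$. Hence for all $a\in\R^N$ and $R>0$
$$
\mu\big(\{x:\ |x-a|>R\}\big) = \mu\big(\{x:\ |x-a|<(1+|a|^2)/R\}\big) \,.
$$
We multiply by $R^N$ and let $R\to\infty$. At every Lebesgue point $a$ of $f^p$ this gives
$$
L(a) := \lim_{R\to\infty} R^N\mu\big(\{x:\ |x-a|>R\}\big) = \omega_N\,(1+|a|^2)^N f(a)^p \,,
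$$
where $\omega_N$ is the volume of the unit ball. If $b$ is another Lebesgue point, the inclusion
$$
\{x:\ |x-a|>R+|a-b|\}\subset\{x:\ |x-b|>R\}
$$
shows that $L(a)\leq L(b)$, and by symmetry $L(a)=L(b)$. Since almost every point is a Lebesgue point, $f$ is a multiple of $h$. Undoing the translation and the dilation, we obtain Theorem \ref{lizhu}. \qed

\begin{remark}
Under stereographic projection $A$ becomes the antipodal map and the $S_a$ become great spheres. Step 1 is a conformal version of the argument by which radial symmetry is obtained in \cite[Sec.~3.2]{FrLi1} from the map $x\mapsto-x$. Step 2 is an integrated form of the comparison between $f(a)$ and the decay of $f$ at infinity in \cite{LZh}. Because Step 1 supplies the radii explicitly, the leading term of that comparison suffices, and no regularity of $f$ has to be established.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

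\end{document}
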